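\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\title[Starting Points for All Step Sizes]{Starting points for all step sizes: Sutherland's conjecture on the relaxed Newton method for complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove a conjecture of Sutherland from 1992, according to which every root of a complex polynomial has a definite share of starting points that lie in its immediate basin under the relaxed Newton method for \emph{all} step sizes at once. For polynomials of degree $d$, these points can disappear already for step sizes $O(1/d)$. We show that they always exist for step sizes up to $c/(d\log d)$, so the range in which the conjecture holds is determined up to a factor $\log d$.
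\end{abstract}

\maketitle

\section{Introduction}

Far from the roots, Newton's method is often damped: one chooses a step size $h>0$ and iterates the \emph{relaxed Newton map}
\[
N_h(z)=z-h\,p(z)/p'(z).
\]
This is Euler's method for the \emph{Newton flow} $\dot z=-p(z)/p'(z)$. For a polynomial $p$ the flow is simple: $p(z)$ moves straight towards $0$, and all but finitely many flow lines end at roots. The maps $N_h$ have fractal basins, and one would like to know:
\begin{itemize}
\item whether, for each step size, each root attracts a definite share of the starting points;
\item whether these starting points can be chosen independently of the step size;
\item and if not, how small the step sizes must be for this to become possible.
\end{itemize}
This article is mainly concerned with the last two questions.

Let $\Pd$ be the set of polynomials of degree $d\ge2$ with all roots in the unit disk $\disk$, and let $\Gamma_R=\{|z|=R\}$. A root $\alpha$ of multiplicity $m$ is an attracting fixed point of $N_h$ for $0<h<2m$. Its \emph{immediate basin} $U_h(\alpha)$ is the component containing $\alpha$ of the set of points that converge to $\alpha$. Let $U_0(\alpha)$ be the basin of $\alpha$ under the flow, and set
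\[
\A_H(\alpha):=\bigcap_{0\le h\le H}U_h(\alpha).
\]
In the Stony Brook problem list \cite[Bad Polynomials for Newton's Method, Conjecture~2]{BL}, Sutherland conjectured that \emph{for all $p\in\Pd$, all roots $\alpha$ and all $R\ge3$, the set $\A_m(\alpha)\cap\Gamma_R$ contains arcs of total length at least $2\pi R/(cd)$, for an absolute constant $c$.} Part (a) of our main result shows that this is false, even for simple roots.

\begin{theorem}[Common Starting Points]\label{Thm:Main}
There are absolute constants $D\in\mathbb N$ and $c>0$ with the following properties.
\begin{itemize}
\item[(a)] For every large multiple $d$ of $D$ there are a polynomial $p\in\Pd$ with simple roots and a root $\alpha$ such that $\A_H(\alpha)\subset\disk$ whenever $2D/d\le H\le1$.
\item[(b)] If $H\le c/(d\log d)$, then for every $p\in\Pd$, every root $\alpha$ of multiplicity $m$ and every $R>1$, the set $\A_H(\alpha)\cap\Gamma_R$ contains arcs of total length at least $\pi m(R-1)/d$.
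\end{itemize}
\end{theorem}

The failure is not caused by any one of the basins being too small.

\begin{theorem}[A Single Step Size]\label{Thm:Single}
Let $p\in\Pd$, $0<h<2$ and $R>1$. For every root $\alpha$ of multiplicity $m$, the set $U_h(\alpha)\cap\Gamma_R$ contains arcs of total length at least
\[
\frac{R(R-1)}{R+1}\cdot\frac{2m-h}{d}.
\]
\end{theorem}

Most roots tolerate much larger steps than those in Theorem~\ref{Thm:Main}. Still, no range independent of $d$ works, even on average over the roots.

\begin{theorem}[Typical Roots]\label{Thm:Typical}
Let $0<H\le1$.
\begin{itemize}
\item[(a)] For $p\in\Pd$, the roots for which the conclusion of Theorem~\ref{Thm:Main}(b) fails have total multiplicity at most $Cd\sqrt{H\log d}$, for an absolute constant $C$.
\item[(b)] For every $\eps>0$ there are $d$ and $p\in\Pd$ with simple roots such that the sets $\A_H(\alpha)$ of all roots together cover at most a fraction $\eps$ of each circle $\Gamma_R$, $R>1$.
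\end{itemize}
\end{theorem}

\begin{Remark}
Our starting point is the idea of Bollob\'as, Lackmann and Schleicher \cite{BLS} to consider all \emph{channels} to $\infty$ of a basin together: if a root has only thin channels, then it has many of them, and their areas add up. For a single step size, adding widths gives Theorem~\ref{Thm:Single}. When the step size varies, the channels move sideways, and a root with many thin channels loses points along the edge of each of them. For Theorem~\ref{Thm:Main}(b), we bound the sum of these losses by assigning disjoint areas to the channels. For Theorem~\ref{Thm:Main}(a), we take the model thin root of \cite{BLS} and twist all its channels in the same direction.
\medskip

\noindent\emph{Construction of the counterexample.} Fix a large integer $L$ and set
\begin{equation}\label{Eq:Example}
T(z)=z^2-1-3i,\qquad q(z)=4-\big(T^{\circ L}(z)-i\big)^2,\qquad p=q\,(q^n-1).
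\end{equation}
The root is $\alpha=2+i$. For large $n$, every distant point that flows to $\alpha$ converges to a different root under $N_{1/n}$. It only remains to rescale.
\end{Remark}

\noindent\emph{Historical Remark.}
Sutherland \cite{Su} proved the conjectured bound for the single step size $h=1$, and Theorem~\ref{Thm:Single} is the expected extension of his result. According to \cite{BL}, Benzinger \cite{Be} established the conjecture for $h$ sufficiently close to $0$; no range in terms of $d$ is stated in \cite{BL}. We know of no later progress on it; for recent work on the maps $N_h$, see \cite{Pal}. The theory of channels and their moduli was developed in \cite{HSS}, and Schleicher \cite{Sch} used areas to bound numbers of iterations. Comparing damped steps with the flow by distortion estimates for $p^{-1}$ goes back to Smale \cite{Sm} and Shub and Smale \cite{SS}. The almost conserved quantity in Lemma~\ref{Lem:Step} is an instance of backward error analysis for Euler's method \cite{HLW}.

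\section{Channels and Their Widths}

Throughout, $\alpha_1,\dots,\alpha_d$ are the roots of $p$, repeated by multiplicity, and $E:=p'/p=\sum_j1/(z-\alpha_j)$. The letter $C$ denotes absolute constants that may change from line to line. For standard facts on univalent functions, see \cite{Du,Po}.

Fix $0<h<2$ and a root $\alpha$ of multiplicity $m$, and write $U=U_h(\alpha)$. We adapt the description of channels in \cite{HSS,BLS}. We may assume that $p$ has another root, since otherwise $U=\C$. The fixed points of $N_h$ are the roots, which are attracting, and $\infty$, which is repelling. Shishikura \cite{Shi} showed that a rational map with only one fixed point that is repelling or has multiplier $1$ has connected Julia set. Thus there is a Riemann map $\varphi\colon\disk\to U$ with $\varphi(0)=\alpha$.

The map $f=\varphi^{-1}\circ N_h\circ\varphi$ is a Blaschke product of degree at least $2$. It fixes $0$ and $\infty$ with multiplier $1-h/m$. Its other fixed points $\xi_i$ lie on $\partial\disk$ and have multipliers $\lambda_i>1$. The holomorphic fixed point formula \cite{Mi} gives
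\begin{equation}\label{Eq:Index}
\sum_i\frac1{\lambda_i-1}=\frac{2m}{h}-1 .
\end{equation}

For $|z|\ge1$, the number $E(z)/d$ lies in the convex set $\{1/(z-a)\colon a\in\disk\}$. Hence $N_h(z)=\kappa z+(1-\kappa)a(z)$, where $\kappa=1-h/d$ and $|a(z)|<1$. By the argument principle, every point of $\Delta=\{|z|>1\}$ has exactly one preimage $\Phi(z)$ in $\Delta$, and $\Phi^{\circ n}\to\infty$. The linearizing map $\psi=\lim\kappa^n\Phi^{\circ n}$ is univalent and zero-free on $\Delta$, with $\psi\circ\Phi=\psi/\kappa$. By the Koebe distortion theorem,
\begin{equation}\label{Eq:Koebe}
|z\psi'(z)/\psi(z)|\le(R+1)/(R-1)\qquad\text{on }\Gamma_R.
\end{equation}

Let $\mathbb H$ be the right half-plane. Linearizing $f$ at $\xi_i$ gives a univalent map $\chi_i$ from $\{s\in\mathbb H\colon|s|>s_0\}$ to a small neighborhood of $\xi_i$ in $\disk$, with $f(\chi_i(\lambda_is))=\chi_i(s)$. For $s\in\mathbb H$, the points $\varphi(\chi_i(\lambda_i^ns))$ form a backward orbit that tends to $\partial U$ with bounded hyperbolic steps. So its limit points are fixed points in the Julia set, and it tends to $\infty$, locally uniformly in $s$. Therefore
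\[
F_i(s):=\kappa^n\psi\big(\varphi(\chi_i(\lambda_i^ns))\big)
\]
is independent of $n$ for large $n$. The maps $F_i\colon\mathbb H\to\C\setminus\{0\}$ are univalent, have disjoint images, and satisfy $F_i(\lambda_is)=F_i(s)/\kappa$. If $\psi(z)\in F_i(\mathbb H)$, then $\Phi^{\circ n}(z)\in U$ for large $n$, so $z\in U$. The \emph{channels} $B_i:=\psi^{-1}(F_i(\mathbb H))$ are thus disjoint subsets of $U$.

\begin{lemma}\label{Lem:Width}
The channel $B_i$ contains an arc of $\Gamma_R$ of length
\[
\frac{R(R-1)}{R+1}\cdot\frac{h}{d(\lambda_i-1)}.
\]
\end{lemma}

\begin{proof}
The curve $F_i((0,\infty))$ runs from $0$ to $\infty$, so $F_i(s_1)=\psi(z_1)$ for some $s_1>0$ and $z_1\in\Gamma_R$. The function
\[
F(v)=\log F_i\Big(s_1\frac{1+v}{1-v}\Big)-\log F_i(s_1)
\]
is univalent on $\disk$. For $t=(\lambda_i-1)/(\lambda_i+1)$ we have $F(\pm t)=\pm\sigma$, where $e^\sigma=1/\kappa$; in particular $|\sigma|\ge h/d$.

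Goluzin's inequality \cite[Ch.~4]{Du} says that a univalent function $G(z)=z+O(1)$ on $\Delta$ satisfies $|G(z)-G(z')|\ge(1-t^2)|z-z'|$ for $|z|=|z'|=1/t$. For $G(z)=F'(0)/F(1/z)$ at the points $\pm1/t$, it yields
\[
|F'(0)|\ge|\sigma|\,\frac{1-t^2}{t}\ge\frac{2h}{d(\lambda_i-1)}.
\]
By the Koebe $1/4$-theorem, $F(\disk)$ contains the disk of radius $h/(2d(\lambda_i-1))$ about $0$. By \eqref{Eq:Koebe}, the arc of the stated length centered at $z_1$ is mapped into this disk by $\log\psi-\log\psi(z_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Single}]
Add the lengths in Lemma~\ref{Lem:Width} and use \eqref{Eq:Index}.
\end{proof}

\section{Following the Newton Flow}

To compare different step sizes, we use the local coordinate $\zeta=x+iy=\log p(z)$, in which the flow is $\zeta\mapsto\zeta-t$. We call $x$ the \emph{level} and $y$ the \emph{height}. Let $g$ be an inverse branch, so that $p\circ g=\exp$ and $g'=1/E$. Such a branch is univalent on every set on which $\exp$ is injective. Put
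\[
\vartheta:=\arg g',\qquad \beta:=\frac{g''}{g'}=\sum_j\frac1{(z-\alpha_j)^2E(z)^2}.
\]
Thus $\vartheta$ records the direction of the flow line, and $\Im\beta=\partial\vartheta/\partial x$ is the rate at which it turns. If $g$ is univalent on a disk of radius $r$, then $|\beta|\le4/r$ at the center, by Bieberbach's inequality. If all roots lie in $\{|z|<\rho\}$, then $(z-\alpha_j)E/d$ and its reciprocal are $1+O(\rho/|z|)$ for $|z|\ge2\rho$, so
\begin{equation}\label{Eq:Far}
|\Im\beta|\le C\rho/(d|z|)\qquad\text{for }|z|\ge2\rho.
\end{equation}

\begin{lemma}\label{Lem:Step}
Suppose that $g$ is univalent on $\{|\zeta-\zeta_0|<r\}$, and let $z_0=g(\zeta_0)$ and $0<h\le r/32$. Then the segment $z_0-tg'(\zeta_0)$, $0\le t\le h$, from $z_0$ to $N_h(z_0)$ is the image of a path $\zeta(t)$ with $|\zeta'(t)+1|\le1/3$. Moreover:
\begin{itemize}
\item[(i)] on every initial piece of this path, $\int|dy|\le3h\int|\Im\beta|\,|dx|$;
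\item[(ii)] with $K:=\sup\{|\Im\beta|\colon|\zeta-\zeta_0|\le r/2\}\le8/r$, the quantity $y-h\vartheta/2$ changes by at most $Ch^3K/r$ between the two ends of the path.
\end{itemize}
\end{lemma}

\begin{proof}
The path solves $\zeta'=-g'(\zeta_0)/g'(\zeta)$. Hence $g'(\zeta(t))/g'(\zeta_0)$ has derivative $-\beta(\zeta(t))$, and
\[
\frac{g'(\zeta(t))}{g'(\zeta_0)}=1-I(t),\qquad \zeta'(t)=\frac{-1}{1-I(t)},\qquad I(t):=\int_0^t\beta(\zeta(s))\,ds.
\]
While the path is within $r/2$ of $\zeta_0$, we have $|I|\le8h/r\le1/4$. So $|\zeta'+1|\le1/3$, and the path exists up to time $h$ and stays within $r/24$ of $\zeta_0$. Now (i) follows from $y'=-\Im I/|1-I|^2$ and $|x'|\ge2/3$.

For (ii), let $b=\Im\beta(\zeta_0)$. The harmonic function $\Im\beta$ differs from $b$ by $O(hK/r)$ along the path, so $\Im I(t)=bt+O(h^2K/r)$. Therefore $y$ changes by $-bh^2/2+O(h^3K/r)$, while $\vartheta$ changes by $\arg(1-I(h))=-bh+O(h^2K/r)$.
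\end{proof}

\begin{Remark}\label{Rem:Trap}
Suppose that a component $V$ of $\{\log|p|<x_*\}$ contains no critical point, so that it contains exactly one root. If $h\le1/32$, then every point of $V$ of level less than $x_*-1$ converges to this root under $N_h$. Indeed, Lemma~\ref{Lem:Step} with $r=1$ shows that each step stays in $V$ and lowers the level by at least $2h/3$.
\end{Remark}

By Lemma~\ref{Lem:Step}, orbits drift sideways when the flow lines turn. On average the flow lines turn very little, however the roots are clustered.

\begin{lemma}\label{Lem:Curvature}
For every polynomial of degree $d\ge2$,
\[
\int_\C|\Im\beta|\,|E|^2\,dA\le Cd\log d .
\]
Here $dA$ is Euclidean area, so that $|E|^2dA=dx\,dy$.
\end{lemma}

\begin{proof}
The integrand is at most $2\sum_j|z-\alpha_j|^{-2}\,|\sin\arg((z-\alpha_j)E)|$. We show that each term has integral at most $C\log d$. Translate so that $\alpha_j=0$, and write $t=|z|$ and $t_k=|\alpha_k|$. Let
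\[
S:=\sum_k\frac{t}{|z-\alpha_k|}\ \ge\ \Lambda(t):=\sum_k\frac t{t+t_k}.
\]
The unit vectors in the directions of $z$ and $z-\alpha_k$ differ by at most $\min(2,2t_k/t)\le4t_k/(t+t_k)$. Since $zE=\sum_kz/(z-\alpha_k)$, we obtain
\[
|\sin\arg(zE)|\le\frac{|zE-S|}{S}\le\frac4{\Lambda(t)}\sum_k\frac{t\,t_k}{|z-\alpha_k|\,(t+t_k)}.
\]
When integrating against $dA/t^2$, we may replace $|z-\alpha_k|$ by $t+t_k$ at the cost of an absolute factor. Indeed, outside the disk $|z-\alpha_k|<t_k/2$ we have $t+t_k\le5|z-\alpha_k|$. On this disk, $t$ and $\Lambda(t)$ vary by a factor of at most $3$, and $1/|z-\alpha_k|$ has mean $4/t_k$. The integral is thus at most
\[
C\int_0^\infty\sum_k\frac{t_k}{(t+t_k)^2}\,\frac{dt}{\Lambda(t)}=C\int_0^\infty\frac{\Lambda'(t)}{\Lambda(t)}\,dt\le C\log d,
\]
because $1\le\Lambda\le d$.
\end{proof}

\section{Losing a Thin Root}\label{Sec:Losing}

We now study the polynomial \eqref{Eq:Example}. Write it as $p=P\circ q$ with $P(w)=w(w^n-1)$. The factor $P$ provides $n$ thin channels, and $q$ twists them. The degree of $q$ is $D=2^{L+1}$, so $d=D(n+1)$. Constants written $C_L$ may depend on $L$, but not on $n$.

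We start with $P$. All its critical values have the same modulus $e^{x_*}<1$. Map the sector $\Sigma=\{0<\arg w<2\pi/n\}$ to the upper half-plane by $s=w^{n/2}$. Then
\[
\log P=\tfrac2n\log s+\log(s-1)+\log(s+1).
\]
The derivative with respect to $s$ has negative imaginary part, so $\log P$ is univalent on $\Sigma$. Its boundary values show that the image is
\[
\Omega=\{0<y<2\pi+2\pi/n\}\setminus\{x\le x_*,\ y\in\{\pi,\pi+2\pi/n\}\}.
\]
Let $G\colon\Omega\to\Sigma$ be the inverse. The arguments of $dw/ds$ and of $d\log P/ds$ both lie in $(-\pi,0]$, so $|\arg G'|\le\pi$. The three left ends of $\Omega$, from bottom to top, correspond to the roots $1$, $0$ and $e^{2\pi i/n}$. Thus the points of $\Sigma$ that flow to $0$ are those with $\pi<y<\pi+2\pi/n$. The rays through the $n$-th roots of unity are invariant, and their points with $|w|\ge1$ do not flow to $0$.

Next we consider $q$. For $|z|\ge4$ we have $|T(z)|\ge3|z|$, so all roots of $p$ lie in $\{|z|<4\}$. The critical values of $q$ are $4$ and $4-(T^{\circ j}(0)-i)^2$ for $1\le j\le L$. They all have modulus at least $4$, since $|T^{\circ j}(0)-i|\ge4$. Hence $p$ has simple roots. The set $X$ of levels of its critical points has at most $L+2$ elements, and the least is $x_*$.

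For $w\in\C\setminus[4,\infty)$, use principal square roots to define
\[
s_0=i+\sqrt{4-w},\qquad s_{j+1}=\sqrt{s_j+1+3i},\qquad Q(w)=s_L.
\]
All $s_j$ have positive real part, and $Q$ is a univalent branch of $q^{-1}$. For $w=0$, all $s_j$ equal $\alpha=2+i$. By the chain rule, $\arg Q'=\pi-\tau$, where
\[
\tau(w):=\arg\sqrt{4-w}+\sum_{j=1}^L\arg s_j.
\]
Put $\Theta:=\tau(0)=L\arg(2+i)$. Then $|\tau|\le(L+1)\pi/2$ everywhere, and
\begin{equation}\label{Eq:Twist}
|\tau(w)-\Theta|\le4\ \text{ for }|w|\le2,\qquad|\tau(w)|\le4\ \text{ for large }|w|.
\end{equation}
The first bound holds because $|Q''/Q'|\le2$ for $|w|\le2$. The second holds because $|\arg s_j|\le2^{-j}\pi/2+o(1)$ as $w\to\infty$. Choose $\rho\ge4$, depending only on $L$, such that the second bound holds at $w=q(z)$ whenever $|z|\ge\rho$ and $q(z)\notin[4,\infty)$.

\begin{lemma}\label{Lem:Lost}
There is an $L$ such that for all large $n$ and $h=1/n$, every $z_0\in U_0(\alpha)$ with $|z_0|\ge\rho$ converges under $N_h$ to a root other than $\alpha$.
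\end{lemma}

\begin{proof}
The map $q$ sends the flow line of $z_0$ to a flow line of $P$ that ends at $0$ and hence avoids $[4,\infty)$. By uniqueness of lifts, $z_0=Q(q(z_0))$. So there is an $n$-th root of unity $\omega$ such that $z_0=g(\zeta_0)$, where
\[
g:=Q\circ(\omega G),\qquad x_0>x_*+1,\qquad\pi<y_0<\pi+2\pi h.
\]
The map $g$ is univalent on $\Omega$ and inverts $\log p$, up to a vertical translation. On $\Omega$, the function $\vartheta$ varies by at most $(L+3)\pi$. If $x\le x_*+1$, then $|G|\le2$, so \eqref{Eq:Twist} gives
\begin{equation}\label{Eq:Turn}
\vartheta(\zeta)-\vartheta(\zeta_0)\le15-\Theta.
\end{equation}

We show by induction that the orbit of $z_0$ lifts to points $\zeta_k\in\Omega$ with
\begin{equation}\label{Eq:Drift}
\Big|y_k-y_0-\frac h2\big(\vartheta(\zeta_k)-\vartheta(\zeta_0)\big)\Big|\le h,
\end{equation}
up to and including the first $k$ with $x_k<x_*-1$. Suppose that \eqref{Eq:Drift} holds for $\zeta_0,\dots,\zeta_k$, all of level at least $x_*-1$. For large $n$ it implies $|y_j-\pi|\le1$ for $j\le k$. We apply Lemma~\ref{Lem:Step} at each $\zeta_j$ and add up the errors. Consecutive levels differ by at least $2h/3$.

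First consider the points with $|x_j-x_*|\le1$. If $\Theta\ge128$, then \eqref{Eq:Turn} and \eqref{Eq:Drift} give $y_j\le\pi-\Theta h/4$. So the step stays in $\Omega$, and we may take
\[
r=\max(\Theta h/4,\,|x_j-x_*|)\ge32h.
\]
Here we use that there are no critical points below level $x_*$, so the germ of $g$ continues to any disk on that side. These steps contribute at most $Ch^3\sum r^{-2}\le Ch/\Theta$.

At the points with $x_j>x_*+1$ we take $r=1$, and we have to add up the corresponding numbers $K_j\le8$. Let $\delta=\min(n,\operatorname{dist}(x_j,X))$. The germ of $g$ continues to the disk of radius $\delta$ about $\zeta_j$. It is univalent there, because $P^{1/(n+1)}$ is single-valued on $\{|P|>e^{x_*}\}$ and $e^{\zeta/(n+1)}$ is injective on this disk. Hence $K_j\le8/\max(1,\delta)$, and the sum over $x_j\le3d$ is at most $C_Ln\log n$. For $x_j>3d$, the inequality $|p(z)|\le(|z|+4)^d$ and \eqref{Eq:Far} give $K_j\le Ce^{-x_j/d}/d$, and these terms add up to at most $Cn$.

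The total error is therefore at most $Ch/\Theta+C_Lh^2\log n$. This is at most $h$ if we choose first $L$ and then $n$ large, which completes the induction.

The first point with $x_k<x_*-1$ has $y_k<\pi$, by \eqref{Eq:Turn} and \eqref{Eq:Drift}. So it lies in the lowest left end of $\Omega$. By Remark~\ref{Rem:Trap}, the orbit converges to $Q(\omega)\ne\alpha$.
\end{proof}

\section{Keeping Thin Roots}\label{Sec:Keeping}

Let $p\in\Pd$ be arbitrary again, and let $\alpha$ be a root of multiplicity $m$. There is a branch $g$ of period $2\pi im$ on a left half-plane that parametrizes a punctured neighborhood of $\alpha$. Continue it to the right along each horizontal line, until it runs into a critical point, if it ever does. This defines $g$ on the complement $\Omega$ of a periodic family of \emph{slits} $\sigma=\{x\ge x_\sigma,\ y=y_\sigma\}$. It maps $\Omega/2\pi im\Z$ conformally onto $U_0(\alpha)\setminus\{\alpha\}$. The strips between the slits are the channels of the flow, and their widths add up to $2\pi m$.

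A critical point of multiplicity $\nu$ emits at most $\nu+1\le2\nu$ flow lines. So modulo periods, all roots together have at most $2d$ slits.

Call a height \emph{safe} if the horizontal line at this height lies in $\Omega$ and each point of its image converges to $\alpha$ under $N_h$, for all $0<h\le H$.

\begin{lemma}\label{Lem:Arcs}
If an open set of measure $\pi m$ or more per period consists of safe heights, then $\A_H(\alpha)\cap\Gamma_R$ contains arcs of total length at least $\pi m(R-1)/d$ for every $R>1$.
\end{lemma}

\begin{proof}
The flow line at a safe height, together with $\alpha$, is a connected subset of every basin in question. Hence it lies in $\A_H(\alpha)$. On $\Gamma_R$ we have
\begin{equation}\label{Eq:Circle}
\frac{dR}{R+1}\le\Re(zE)=\frac{\partial\arg p}{\partial\arg z}\le\frac{dR}{R-1}.
\end{equation}
So each flow line from $\infty$ to $\alpha$ crosses $\Gamma_R$ exactly once, and an interval of heights of length $\ell$ gives an arc of length at least $\ell(R-1)/d$.
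\end{proof}

A \emph{section} at level $x$ is an interval of $\Omega$ at this level between two slits, taken modulo the period. For $z\in U_0(\alpha)\setminus\{\alpha\}$, let $r(z)$ be the largest $r\le1$ such that the germ of $g$ continues to the open axis-parallel square of half-side $r$ centered at $g^{-1}(z)$. The image of this square is the \emph{box} of $z$. It may extend well beyond $U_0(\alpha)$, so even a very thin channel can have a large box.

\begin{lemma}\label{Lem:Boxes}
Points in different sections at the same level have disjoint boxes.
\end{lemma}

\begin{proof}
Suppose that the boxes of distinct points $z_1,z_2$ of the same level meet. Following the flow forwards or backwards to this level, we see that their vertical midlines meet. So $z_1$ and $z_2$ are joined by a level arc $\gamma$ along which $\arg p$ changes monotonically by less than $2$.

Together with the flow lines from $z_1$ and $z_2$ to $\alpha$, this arc forms a Jordan curve that $p$ maps injectively onto the boundary of a circular sector. By the argument principle, $p$ maps its interior conformally onto the sector. The radii of the sector lift to flow lines from the points of $\gamma$ to $\alpha$. Hence $\gamma\subset U_0(\alpha)$, and $z_1,z_2$ lie in the same section.
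\end{proof}

Put $\eta=1/(8d)$, and measure distances to slits in the maximum norm. For a section $J$, let $M(J)$ be the supremum of $|\Im\beta|$ over the points of $J$ at distance more than $\eta$ from all slits, or $0$ if there are none. The next estimate does not depend on the number of channels.

\begin{lemma}\label{Lem:Sum}
We have $\displaystyle\int_{-\infty}^\infty\sum_{J\text{ at level }x}M(J)\,dx\le Cd\log d$.
\end{lemma}

\begin{proof}
Fix $x$, and choose any one point $z_J$ at distance more than $\eta$ from the slits in each section that has one. Then $r(z_J)\ge\eta$. By the mean value property and Lemma~\ref{Lem:Boxes}, the points with $r(z_J)=1$ satisfy
\[
\sum|\Im\beta(z_J)|\le\frac1\pi\int_{\{|\log|p|-x|<1\}}|\Im\beta|\,|E|^2\,dA.
\]
By Lemma~\ref{Lem:Curvature}, the integral of the right side over $x$ is at most $Cd\log d$.

If $r(z_J)<1$, then the box of $z_J$ has a critical point $a$ on its boundary. Its level $x_a$ satisfies $|x-x_a|\le r(z_J)$. If $a$ has multiplicity $\nu_a$, then the box fills an angle of at least $\pi/(2(\nu_a+1))$ at $a$. So at most $8\nu_a$ of our disjoint boxes touch $a$. Since $|\beta(z_J)|\le4/r(z_J)$, these points contribute at most
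\[
\sum_{a\colon|x-x_a|\le1}\frac{32\,\nu_a}{\max(\eta,|x-x_a|)}.
\]
The integral of this over $x$ is at most $64d(1+\log(1/\eta))$.
\end{proof}

\begin{lemma}\label{Lem:Safe}
If $H\le c/(d\log d)$ for a small absolute constant $c$, then an open set of measure at least $2\pi m-2$ per period consists of safe heights.
\end{lemma}

\begin{proof}
For $x>x_\sigma$, let $J^\pm_\sigma(x)$ be the sections just above and below the slit $\sigma$. Give $\sigma$ the weight
\[
w_\sigma:=2\eta+3H\int_{x_\sigma}^\infty\big(M(J_\sigma^+(x))+M(J_\sigma^-(x))\big)\,dx.
\]
By Lemma~\ref{Lem:Sum}, the total weight per period is at most $1/2+CHd\log d$. Choose $c$ so that this is at most $1$ and $H\le\eta/32$.

Call a closed interval $I$ \emph{heavy} if $\sum_{y_\sigma\in I}w_\sigma\ge|I|>0$. Heavy intervals have length less than $2$. Modulo the period, their union is already the union of finitely many of them: for each block of consecutive slits, take the two extreme heavy intervals that contain it and have length equal to its weight, if there are any. A minimal subcover covers no point more than twice. So the union is closed and has measure at most $2$ per period. We show that every height $y_0$ outside it is safe.

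Start at any point of height $y_0$; its distance from the slits exceeds $2\eta$. Join the points of its orbit by segments. As long as the lifted path stays at distance more than $\eta$ from the slits, Lemma~\ref{Lem:Step} applies with $r=\eta$. The path then moves to the left with slope at most $1/2$ in absolute value.

Suppose that it reaches distance $\eta$ from a slit $\sigma$, and stop it at the first such moment. By symmetry, assume $y_\sigma>y_0$. Since $x\ge x_\sigma-\eta$ along the whole path, it stays below height $y_\sigma-\eta$ until its last point, where it has this height.

Consider the path after its last visit to height $y_0$. Discard the rest of the step that is then in progress, and also the final part with $x<x_\sigma$. These two pieces change $y$ by at most $H/3+\eta/2\le\eta$. At each level $x$, the remaining path lies in a section $J^-_{\sigma'}(x)$ with $y_0<y_{\sigma'}\le y_\sigma$. By Lemma~\ref{Lem:Step}(i),
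\[
y_\sigma-\eta-y_0\le\eta+\sum_{y_0<y_{\sigma'}\le y_\sigma}(w_{\sigma'}-2\eta).
\]
The sum contains $\sigma$ itself, so $[y_0,y_\sigma]$ is heavy, a contradiction.

Hence the path stays in $\Omega$ forever. Its level drops by at least $2h/3$ in each step, so the orbit converges to $\alpha$.
\end{proof}

\section{Typical Roots}

For a typical root, thin channels can simply be ignored.

\begin{proof}[Proof of Theorem~\ref{Thm:Typical}(a)]
Let $\delta=\sqrt{H\log d}$. We may assume $\delta\le1/50$, and then $H\le\delta/32$. For every root, discard the heights within $2\delta$ of the height of one of its slits. Their total measure is at most $8\delta d$. For a remaining height $y_0$, put
\[
W(y_0):=\iint_{|y-y_0|<2\delta}|\Im\beta|\,dx\,dy.
\]
As long as a lifted orbit stays within $\delta$ of height $y_0$, Lemma~\ref{Lem:Step} applies with $r=\delta$. The mean value property on disks of radius $\delta$ bounds $\int|\Im\beta|\,|dx|$ along it by $2W(y_0)/(\pi\delta)$. So its height changes by at most $2HW(y_0)/\delta$. This is less than $\delta$ if $W(y_0)<\frac12\log d$, and then $y_0$ is safe. The condition is open.

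By Lemma~\ref{Lem:Curvature}, the integrals of $W$ for all roots add up to at most $C\delta d\log d$. By Markov's inequality, we lose heights of total measure at most $C\delta d$. The roots that lose more than $\pi$ times their multiplicity thus have total multiplicity at most $C\delta d$. For all others, Lemma~\ref{Lem:Arcs} applies.
\end{proof}

For the second part, we place the roots on a curve that is twisted at most of its points.

\begin{proof}[Proof of Theorem~\ref{Thm:Typical}(b)]
Fix a large number $\Theta\ge8\pi/H$. Define $\Psi_0$ on $\Delta$ by $\Psi_0'(w)=\exp\big(\frac14\sum_{j=1}^Lw^{-2^j}\big)$. Then $(|w|^2-1)|w\Psi_0''/\Psi_0'|\le1$, which implies univalence by Becker's criterion \cite[Ch.~6]{Po}. By \cite{SZ}, the distribution of $L^{-1/2}\sum_{j\le L}\sin(2^j\theta)$ tends to a nondegenerate normal distribution. So for large $L$ we have $|\arg\Psi_0'|>\Theta$ on more than a fraction $1-\eps/2$ of the unit circle, and hence of some circle $|w|=t>1$.

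The Faber polynomials $q_k$ of $\Psi_0$ satisfy $q_k(\Psi_0(w))/w^k\to1$ uniformly on $\{|w|\ge t'\}$ for each $t'>1$. Fix a large $k$, invert the $k$-th root of $q_k\circ\Psi_0$, and rescale by $t$. We obtain a polynomial $q$ of degree $k$ and a map $\Psi$, univalent on a neighborhood of $\{|w|\ge1\}$, with $q(\Psi(w))=w^k$. The function $\tau:=\arg\Psi'$ vanishes at $\infty$, and $|\tau|>\Theta$ on at least a fraction $1-\eps/2$ of the unit circle.

Let $p=q^n-1$ and $d=kn$, with $n$ large. The roots $\Psi(e^{2\pi ij/d})$ are simple, and bounded independently of $n$. On the comb $\{x>1\}\cup\{\cos y>0\}$ we have the inverse branch
\[
g(\zeta)=\Psi(w),\qquad w=e^{\zeta/d}(1+e^{-\zeta})^{1/d},\qquad\vartheta=\tau(w)+y/d+O(1),
\]
where $O(1)$ is bounded by $\pi/2$. Neighboring teeth of the comb lead to different roots. Choose $\rho$, independent of $n$ and larger than the moduli of the roots, such that each $z_0$ with $|z_0|\ge\rho$ equals $g(\zeta_0)$ with $x_0>3$ and $|\tau(w(\zeta_0))|\le1$.

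Suppose that $\tau_0:=\tau(e^{iy_0/d})$ satisfies $|\tau_0|>\Theta$. Then there are two step sizes $0<h\le8\pi/\Theta$ for which the numbers $y_0+h\tau_0/2$ are neighboring multiples of $2\pi$. For each of them, we prove \eqref{Eq:Drift} by induction until the level drops below $-2$.

Inequality \eqref{Eq:Drift} keeps $|y-y_0|$ bounded independently of $n$. For $|x|\le3$ we then have $w=e^{iy_0/d}+o(1)$ as $n\to\infty$, and hence $|y-y_0-h\tau_0/2|\le Ch\le1/2$. So Lemma~\ref{Lem:Step} applies with $r=\min(d,\max(1,x-1))$. Univalence on these disks holds because $e^{\zeta/d}=w(1-w^{-d})^{1/d}$. Up to level $d^2$, the bound $K\le8/r$ gives a total error of at most $Ch^2$. Above this level, \eqref{Eq:Far} gives at most $h^2$ for large $n$. The sum is at most $h$, since $\Theta$ is large.

For large $n$, the branches $v\mapsto\Psi(e^{2\pi ij/d}(1+v)^{1/d})$ of $p^{-1}$ exist on $\{|v|<1/2\}$. So by Remark~\ref{Rem:Trap}, the orbit converges to the root of its tooth. Thus $z_0$ converges to different roots for the two step sizes, and it lies in no $\A_H(\alpha)$.

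Finally, replace $p(z)$ by $p(\rho z)$. By \eqref{Eq:Circle}, the points with $|\tau_0|\le\Theta$ form at most a fraction $\eps$ of each $\Gamma_R$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For (a), take $L$ as in Lemma~\ref{Lem:Lost} and $D=2^{L+1}$. The polynomial $p(\rho z)$ lies in $\Pd$ for $d=D(n+1)$ and has simple roots. Rescaling conjugates both the flow and the maps $N_h$. So Lemma~\ref{Lem:Lost} shows that $U_0(\alpha/\rho)\cap U_{1/n}(\alpha/\rho)\subset\disk$, and we have $1/n\le2D/d$.

Part (b) follows from Lemmas~\ref{Lem:Safe} and~\ref{Lem:Arcs}, since $2\pi m-2\ge\pi m$.
\end{proof}

\begin{Remark}
Omitting $h=0$ from the intersection does not save the conjecture. A point that flows to another root converges to that root for all small $h$, by the convergence of Euler's method. So in our example, $\bigcap_{0<h\le H}U_h(\alpha)$ can meet $\Gamma_R$ only in the finitely many points whose flow lines end at critical points.
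\end{Remark}

\begin{Remark}
The proofs of Lemma~\ref{Lem:Safe} and Theorem~\ref{Thm:Typical}(a) never use that the step size is constant. The starting points found there converge to their root for every sequence of step sizes $h_k\in(0,H]$ with $\sum h_k=\infty$, even if it is chosen adaptively.
\end{Remark}

\begin{Remark}
We have not closed the gap of $\log d$ between the two parts of Theorem~\ref{Thm:Main}. Lemma~\ref{Lem:Curvature} counts left and right turns alike, whereas in Lemma~\ref{Lem:Step}(ii) they cancel, so there may be room for improvement in part (b). We also made no attempt to keep $D$ small, and we do not know the least degree in which $\A_1(\alpha)$ can be bounded for a simple root $\alpha$.
\end{Remark}

\end{document}
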